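\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}

\numberwithin{equation}{section}

\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\End{\operatorname{End}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\Iso{\operatorname{Iso}}
\newcommand\SO{\operatorname{SO}}

\newcommand\so{\mathfrak{so}}
\renewcommand\gg{\mathfrak{g}}
\newcommand\gh{\mathfrak{h}}
\newcommand\gk{\mathfrak{k}}
\newcommand\gl{\mathfrak{l}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gn{\mathfrak{n}}
\newcommand\gp{\mathfrak{p}}
\newcommand\gt{\mathfrak{t}}
\newcommand\bbc{\mathbb{C}}
\newcommand\bbr{\mathbb{R}}
\newcommand\bbu{\mathbb{U}}
\newcommand\bbv{\mathbb{V}}
\newcommand\bbw{\mathbb{W}}
\newcommand\cp{\mathcal{P}}

\begin{document}

\title[The uniqueness of the canonical connection]{An elementary proof
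  of the uniqueness of the canonical connection of a naturally
  reductive space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Olmos and Reggiani proved that spheres, compact Lie groups and their
symmetric duals are the only simply connected irreducible naturally
reductive spaces which can carry two canonical connections (the duals
meant are those of the groups). We give a short proof, based on linear
algebra and on the classical theorems of de Rham and Cartan. It uses
neither the skew-torsion holonomy theorem nor the theory of isotropy
irreducible spaces. As a by-product, we obtain a short proof of the
skew-torsion holonomy theorem itself.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

In 1926 Cartan and Schouten \cite{cartan-schouten} studied the two flat
connections of a simple Lie group, whose geodesics are those of the
bi-invariant metric. Both are canonical connections in the later sense
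of Nomizu \cite{nomizu}. So the canonical connection of a naturally
reductive space may depend on the presentation of the space, and not
only on its metric.

Olmos and Reggiani showed that this hardly ever happens. They treated
compact spaces in \cite{OR1} and arbitrary simply connected ones in
\cite{OR2}. The latter result is Theorem~\ref{unica} below.

Their proof, the only one we know of, rests on the skew-torsion
holonomy theorem. Nagy \cite{nagy} derived that theorem from the
classification of Berger algebras, and it was proved independently in
\cite{OR1} by means of normal holonomy and isoparametric submanifolds.
The argument in \cite{OR2} needs, in addition, a decomposition of the
isotropy group, the identification of the compact spaces whose isotropy
representation is an adjoint representation (\cite{wolf} or
\cite[Appendix]{OR1}), the symmetry of non-compact isotropy irreducible
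spaces, a duality for canonical connections, and Hodge theory.

The aim of this note is to prove the whole theorem with none of these
tools. Two different canonical connections produce a non-zero $3$-form
with values in the isotropy algebra. Instead of studying this
particular form, we take one with the smallest possible support $\bbu$.
Minimality forces it to be the bracket of a simple Lie algebra. A
one-line computation with the Casimir operator then shows that either
$\bbu$ is invariant under the isotropy, or the isotropy contains all
rotations of a larger invariant subspace. For an irreducible space, the
first alternative leads to a Lie group or its dual, and the second one
to constant curvature.

Some of the ingredients are known, although we prove them all.
Lemma~\ref{difference} comes from \cite[Section~6]{OR1}, combined with
a standard averaging. The form $\Theta_x\cdot\Theta$ in
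Lemma~\ref{minimal}, and the fact that it vanishes on $x$, are used in
both \cite{nagy} and \cite{OR1}. For a form with full support,
Lemma~\ref{casimir} is the classical computation of the Casimir
operator on the second exterior power of a simple Lie algebra (cf.\
\cite{kostant}). The last step in the proof of Theorem~\ref{unica} is
an easy case of known results on parallel torsion satisfying the Jacobi
identity; see \cite[Theorem~4.1]{AFF} and \cite{MP,MS}. What we believe
to be new is the use of the Casimir operator of a minimal form in the
directions transversal to its support (Lemma~\ref{alternative}), which
replaces the holonomy theory.

In Section~\ref{sec:3}, which is not needed for Theorem~\ref{unica}, we
deduce the skew-torsion holonomy theorem from the same lemmas.

\subsection{Skew-torsion holonomy systems}\label{systems}

Let $\bbv$ be a Euclidean space. We write
$x\wedge y = yx^t - xy^t\in\so(\bbv)$, where
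$x^t=\langle x,\cdot\rangle$. Linear maps defined on a subspace of
$\bbv$ are extended by zero on its orthogonal complement. A
\emph{$3$-form} is a linear map $\Theta:\bbv\to\so(\bbv)$ with
$\Theta_xx=0$ for all $x$; equivalently, $\langle\Theta_xy,z\rangle$ is
totally skew. An element $A\in\so(\bbv)$ acts on $3$-forms by
$$(A\cdot\Theta)_y=[A,\Theta_y]-\Theta_{Ay}.$$
The \emph{support} of $\Theta$ is $\bbu=(\ker\Theta)^\perp$. Since
$\Theta_xy=-\Theta_yx$, every $\Theta_x$ belongs to $\so(\bbu)$.

Let $H$ be a connected Lie subgroup of $\SO(\bbv)$ with Lie algebra
$\gh$, and let $\cp$ be the $H$-invariant vector space of $3$-forms
with values in $\gh$. For $\Theta\in\cp$, the triple $[\bbv,\Theta,H]$
is what \cite{OR1} calls a \emph{skew-torsion holonomy system}. We call
a non-zero $\Theta\in\cp$ \emph{minimal} if no non-zero element of
$\cp$ has a support of smaller dimension.

\subsection{Classical facts}

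We use the following textbook results (see \cite{helgason,KN}).

\begin{enumerate}
\item[(A)] A compact simple Lie algebra $\bbu$ has only inner
  derivations, and its complexification is simple. Hence, by Burnside's
  theorem, the operators $\ad_x$ generate the associative algebra
  $\End(\bbu)$. In particular, only scalars commute with all of them,
  and an invariant bilinear form is unique up to a factor.
\item[(B)] (de Rham) A complete, simply connected and irreducible
  Riemannian manifold has no non-trivial parallel distribution.
\item[(C)] (Cartan) A complete and simply connected Riemannian manifold
  with $\nabla R=0$ is a symmetric space, and it is determined up to
  isometry by the metric and the curvature tensor $R$ at one point.
\end{enumerate}

\section{The uniqueness of the canonical connection}

This section is devoted to the proof of the following result.

\begin{teo}[Olmos--Reggiani {\cite[Theorem~2.1]{OR2}}]\label{unica}
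If a simply connected and irreducible naturally reductive space $M$ has
two different canonical connections, then $M$ is isometric to a sphere,
to a compact simple Lie group with a bi-invariant metric, or to the
symmetric dual of such a group.
\end{teo}

The two connections may come from different transitive groups, and $M$
need not be compact.

We begin with three algebraic lemmas. In them, $H\subset\SO(\bbv)$ is
arbitrary, $\Theta\in\cp$ is minimal and $\bbu$ is its support.

\begin{lema}\label{minimal}
The bracket $[x,y]=\Theta_xy$ makes $\bbu$ a compact simple Lie
algebra.
\end{lema}

\begin{proof}
Let $0\neq x\in\bbu$. The form $\Theta_x\cdot\Theta$ lies in $\cp$, and
$$(\Theta_x\cdot\Theta)_y=[\Theta_x,\Theta_y]-\Theta_{\Theta_xy}$$
vanishes for $y\in\ker\Theta$ and also for $y=x$. By minimality,
$\Theta_x\cdot\Theta=0$, which is the Jacobi identity. So $\bbu$ is a
Lie algebra with trivial center and an invariant inner product, that
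is, an orthogonal sum of compact simple ideals. If $q$ is the
orthogonal projection onto one of them, then $x\mapsto\Theta_{qx}$ is
an element of $\cp$ whose support is that ideal. By minimality, the
ideal is $\bbu$.
\end{proof}

Let $\gk=\{\Theta_x:x\in\bbv\}=\ad(\bbu)\subset\gh$, and let $\pi$ be
the orthogonal projection onto $\bbu$. Put $\Theta_i=\Theta_{e_i}$,
where $e_1,\dots,e_n$ is an orthonormal basis of $\bbv$. The Casimir
operator $\sum_i\Theta_i^2$ commutes with $\gk$, so it is a negative
multiple of $\pi$. We rescale $\Theta$ so that
$\sum_i\Theta_i^2=-\pi$, and we define
$$C(A)=-\sum_i[\Theta_i,[\Theta_i,A]],\qquad A\in\so(\bbv).$$

\begin{lema}\label{casimir}
For every $A\in\so(\bbv)$ one has $C(A)-(\pi A+A\pi)\in\gk$.
\end{lema}

\begin{proof}
Expanding the brackets,
$C(A)-(\pi A+A\pi)=2\sum_i\Theta_iA\Theta_i$. We may assume that
$A=x\wedge y$, and then
\[
\sum_i\Theta_i(x\wedge y)\Theta_i
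=-\sum_i\Theta_ix\wedge\Theta_iy
=-\sum_i\Theta_xe_i\wedge\Theta_ye_i
=[\Theta_y,\Theta_x]\in\gk.\qedhere
\]
\end{proof}

\begin{lema}\label{alternative}
The subspace $\bbw$ spanned by $\bbu$ and $\gh\bbu$ is $H$-invariant.
Moreover, either $\bbw=\bbu$ or $\so(\bbw)\subset\gh$.
\end{lema}

\begin{proof}
Since $C$ preserves $\gh$, so does the map $A\mapsto\pi A+A\pi$, by
Lemma~\ref{casimir}. With respect to $\bbv=\bbu\oplus\bbu^\perp$, this
map is
$$\begin{pmatrix}A_1&-B^t\\ B&A_2\end{pmatrix}\longmapsto
\begin{pmatrix}2A_1&-B^t\\ B&0\end{pmatrix}.$$
It is diagonalizable, and the component of $A$ with eigenvalue $1$ is
the off-diagonal part $B-B^t$. So $B-B^t\in\gh$ whenever $A\in\gh$.

Now $[B-B^t,\Theta_x]=B\Theta_x-(B\Theta_x)^t$. Iterating this and
using (A), we get $BT-(BT)^t\in\gh$ for all $T\in\End(\bbu)$. The
choice $T=vu^t$ gives $u\wedge Bv\in\gh$ for all $u,v\in\bbu$. As $A$
and $v$ vary, the vectors $Bv$ span $\bbu'=\bbw\cap\bbu^\perp$.
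Therefore
$$u\wedge u'\in\gh\qquad\text{for all }u\in\bbu,\ u'\in\bbu'.$$

If $\bbu'=0$, then $\bbw=\bbu$ is invariant. Otherwise, these elements
generate $\so(\bbw)$, because $[a\wedge b,a\wedge c]=b\wedge c$ when
$a$ is a unit vector perpendicular to $b$ and $c$. In this case, for
$g\in\SO(\bbw)\subset H$ we have $\gh\,g\bbu=g\,\gh\bbu\subset\bbw$.
The subspaces $g\bbu$ cover $\bbw$, and so $\bbw$ is invariant.
\end{proof}

We turn to geometry. A naturally reductive presentation of $M$ consists
of a transitive Lie subgroup $G\subset\Iso(M)$, which we may take to be
connected, and an $\Ad(G_p)$-invariant decomposition
$\gg=\gg_p\oplus\gm$ such that the curves $\Exp(tZ)\cdot p$, $Z\in\gm$,
are geodesics. The base point $p$ can be chosen at will. The canonical
connection $\nabla^c$ is the $G$-invariant connection whose parallel
transport along these curves is $\Exp(tZ)_*$. It makes every
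$G$-invariant tensor parallel \cite[Chapter~X]{KN}.

Let $D=\nabla-\nabla^c$, where $\nabla$ is the Levi-Civita connection.
Regard $Z\in\gm$ as a Killing field and let $x=Z_p$. For any field $Y$
we have $\nabla^c_xY=[Z,Y]_p=\nabla_xY-\nabla_{Y_p}Z$. Hence
\begin{equation}\label{eq:D}
D_x=(\nabla Z)_p.
\end{equation}
Thus $D_x$ is skew-symmetric, and $D_xx=0$ since $\Exp(tZ)\cdot p$ is a
geodesic. So $D$ gives a $3$-form on $T_pM$, which we denote by the
same letter.

In the rest of this section, $\bbv=T_pM$ and
$H=(\Iso(M)_p)^o\subset\SO(\bbv)$. This group is compact, and $\gh$
consists of the derivatives $(\nabla K)_p$ of the Killing fields $K$
with $K_p=0$.

\begin{lema}\label{difference}
If $D$ and $D'$ come from two canonical connections, then $D-D'\in\cp$.
Moreover, there is an $H$-invariant $3$-form $S$ such that $D-S\in\cp$.
\end{lema}

\begin{proof}
By \eqref{eq:D}, $D_x-D'_x=(\nabla(Z-Z'))_p$, where $Z$ and $Z'$ are
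Killing fields with the same value $x$ at $p$. This proves the first
assertion. Isometries map canonical connections to canonical
connections, so $D-h_*D\in\cp$ for all $h\in H$. Take
$S=\int_Hh_*D\,dh$, where $dh$ is the normalized Haar measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unica}]
Choose a point $p$ where the two connections differ, and label them so
that $D\neq0$ at $p$. By Lemma~\ref{difference}, $\cp\neq0$. Let
$\Theta\in\cp$ be minimal, and let $\bbu\subset\bbw$ and $S$ be as in
the lemmas. Observe that $n\geq\dim\bbu\geq3$, so the irreducible space
$M$ is not flat.

\smallskip
We first show that $\bbw=\bbv$. Put $\gl=\gk$ if $\bbw=\bbu$, and
$\gl=\so(\bbw)$ otherwise. In both cases $\gl\subset\gh\cap\so(\bbw)$,
the set $\gl\bbv$ spans $\bbw$, and the only endomorphisms of $\bbw$
which commute with $\gl$ are the scalars. If $z\in\bbw^\perp$, then
$[A,S_z]=S_{Az}=0$ for all $A\in\gl$. So $S_z$ preserves $\bbw$ and
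acts on it as a scalar, which is zero by skew-symmetry. Hence
$$\langle S_xw,z\rangle=-\langle S_zw,x\rangle=0
\qquad\text{for all }x\in\bbv,\ w\in\bbw,\ z\in\bbw^\perp.$$
Thus every $S_x$ preserves $\bbw$. So does every $D_x$, because
$D_x-S_x\in\gh$.

Since $M$ is simply connected, $G_p$ is connected, and so
$G_p\subset H$. Then $\bbw$ extends to a $G$-invariant distribution.
This distribution is $\nabla^c$-parallel and preserved by $D$, hence
parallel for $\nabla=\nabla^c+D$. By (B), $\bbw=\bbv$. Two cases
remain.

\smallskip
\emph{Case 1: $\bbu\neq\bbv$.} Then $n\geq4$, and $H=\SO(\bbv)$ by
Lemma~\ref{alternative}. So the homogeneous space $M$ has constant
non-zero curvature. Proposition~\ref{hyperbolic} below rules out the
hyperbolic space, and therefore $M$ is a sphere.

\smallskip
\emph{Case 2: $\bbu=\bbv$.} Then $\pi$ is the identity, and every
non-zero element of $\cp$ is minimal, with support $\bbv$. The
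invariance of $S$ gives $[\Theta_i,S_x]=S_{\Theta_ix}$, and so
$C(S_x)=S_x$. By Lemma~\ref{casimir}, $S_x=2S_x-C(S_x)\in\gh$. Hence
$S\in\cp$, and consequently $D\in\cp$. By Lemma~\ref{minimal}, applied
now to $D$, the bracket $[x,y]=D_xy$ makes $\bbv$ a compact simple Lie
algebra.

The tensors $R$ and $D$ are $G$-invariant, hence $\nabla^c$-parallel.
So, at $p$,
$$\nabla_xR=D_x\cdot R=0,\qquad\nabla_xD=D_x\cdot D=0,$$
the former because $D_x\in\gh$ and the latter by the Jacobi identity.
By homogeneity, $\nabla R=0$ and $\nabla D=0$ on $M$. In particular
$R(x,y)\cdot D=0$, that is, $R(x,y)$ is a derivation of $\bbv$. By (A)
it equals $\ad_v$ for some $v$, and then
$\langle R(x,y)z,w\rangle=\langle v,[z,w]\rangle$. Thus the symmetric
bilinear form defined by $R$ on $\Lambda^2\bbv$ descends, through the
surjective bracket map $\Lambda^2\bbv\to\bbv$, to a bilinear form on
$\bbv$. This form is $\ad$-invariant, since $D_x\cdot R=0$, and so it
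is a multiple of the inner product. Hence
$$R(x,y)z=c\,[[x,y],z]\qquad\text{for some }c\neq0.$$
The simply connected compact group with Lie algebra
$(\bbv,2\sqrt{|c|}\,[\cdot,\cdot])$ and bi-invariant metric
$\langle\cdot,\cdot\rangle$ has curvature tensor $-|c|\,[[x,y],z]$, and
its symmetric dual has the opposite one. By (C), $M$ is isometric to
one of these two spaces.
\end{proof}

The fact used in Case 1 is proved in \cite{OR2} with horospheres,
duality and Hodge theory. Here is a direct argument.

\begin{prop}\label{hyperbolic}
For $n\geq4$, every canonical connection on the real hyperbolic
$n$-space coincides with the Levi-Civita connection.
\end{prop}

\begin{proof}
Let $\so(n,1)=\so(n)\oplus\gp$ be the Cartan decomposition at $p$ of
the algebra of Killing fields, so that $\gp$ consists of the fields
with zero derivative at $p$. Given $X\in\gp$, let $x=X_p$ and take
$Z\in\gm$ with $Z_p=x$. Then $K=Z-X\in\so(n)$, and $(\nabla K)_p=D_x$
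by \eqref{eq:D}. The field $[X,K]\in\gp$ has the value $D_xx=0$ at $p$,
and so $[X,K]=0$.

The commuting operators $\ad_X$ and $\ad_K$ are diagonalizable over
$\bbc$, with real and imaginary eigenvalues respectively. Hence $\ad_Z$
is diagonalizable, and $\ad_X$ acts on its $\lambda$-eigenspace as
$\operatorname{Re}\lambda$. Since $\ad_Z$ preserves $\gg$, so does
$\ad_X$. But $\gp$ generates the simple Lie algebra $\so(n,1)$. So
$\gg$ is an ideal, and $\gg=\so(n,1)$.

It follows that $D$ is $\SO(n)$-invariant. For orthonormal $x,y,z$
there is an element of $\SO(n)$ which reverses $x$ and fixes $y$ and
$z$, because $n\geq4$. Therefore $D=0$.
\end{proof}

\section{The skew-torsion holonomy theorem}\label{sec:3}

We return to the algebraic setting of Section~\ref{systems}. A highest
weight argument, added to Lemmas \ref{minimal}--\ref{alternative},
gives the theorem on which the original proof was based.

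\begin{teo}[Nagy \cite{nagy}, Olmos--Reggiani \cite{OR1}]
Assume that $H\neq\SO(\bbv)$ acts irreducibly on $\bbv$, and let
$0\neq\Theta\in\cp$. Then $[x,y]=\Theta_xy$ makes $\bbv$ a compact
simple Lie algebra of rank at least $2$, the group $H$ is its adjoint
group, and $\cp=\bbr\Theta$.
\end{teo}

\begin{proof}
By Lemma~\ref{alternative}, a minimal form has support $\bbv$. So all
non-zero elements of $\cp$ are minimal and have trivial kernel. By
Lemma~\ref{minimal}, $\Theta$ is a compact simple bracket. Its rank is
at least $2$, since otherwise $\dim\bbv=3$ and $\gk=\so(\bbv)$.
Normalize $\Theta$ as before.

Suppose that the orthogonal complement $\gn$ of $\gk$ in $\gh$ is not
zero. It is $\gk$-invariant, so $C$ acts on it as $2$, by
Lemma~\ref{casimir}. Fix a maximal abelian subalgebra $\gt\subset\bbv$
and a system of positive roots, with half sum $\rho$ and highest root
$\theta$. Let $A\in\gn^\bbc$ be a highest weight vector, of weight
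$\mu$. The usual formula for the eigenvalues of the Casimir operator
gives
$$|\mu|^2+2\langle\mu,\rho\rangle=2>1
=|\theta|^2+2\langle\theta,\rho\rangle.$$
Hence $\mu$ is neither zero nor a root. For $x\in\gt$, the vector
$Ax\in\bbv^\bbc$ has weight $\mu$, and so it vanishes. Since
$\dim\gt\geq2$, there is $0\neq x\in\gt$ with $\mu(x)=0$. Then
$(A\cdot\Theta)_x=[A,\Theta_x]-\Theta_{Ax}=0$. The real and imaginary
parts of $A\cdot\Theta$ are thus elements of $\cp$ with non-trivial
kernel, so $A\cdot\Theta=0$. By (A), $A\in\gk^\bbc$, a contradiction.

Therefore $\gh=\gk$, and $\Theta:\bbv\to\gh$ is an $H$-equivariant
isomorphism. The same holds for any non-zero $\Theta'\in\cp$, and
$\Theta^{-1}\circ\Theta'$ is a scalar by (A).
\end{proof}

\end{document}
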